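# A short proof that toric sets are symplectic critical points of the mean width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahn and Kerman proved that the mean width of a toric convex body has zero derivative along every smooth path of symplectomorphisms starting at the identity. We give a one-page elementary proof: the derivative is an average of fluxes of divergence-free planar vector fields through circles. The proof needs no approximation and applies to every bounded toric set, convex or not. We also give short solutions to a conjecture and a question from their paper.

## 1. Introduction

Identify $\mathbb R^{2n}$ with $\mathbb C^n$ by $z_j=x_j+iy_j$. Write $\langle\cdot,\cdot\rangle$ for the real Euclidean inner product, and let $\omega=\sum_j dx_j\wedge dy_j$. The support function and the mean width of a nonempty bounded set $K$ are

$$
h_K(u)=\sup_{z\in K}\langle z,u\rangle,\qquad M(K)=2\int_{S^{2n-1}}h_K\,d\sigma,
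$$

where $\sigma$ is the rotation-invariant probability measure. The set $K$ is *toric* if it is invariant under all the maps $z\mapsto(e^{i\theta_1}z_1,\dots,e^{i\theta_n}z_n)$. A path of maps $\phi^t$ is *smooth* if $\phi^t(z)$ is smooth in $(t,z)$.

**Theorem 1.** *Let $K\subset\mathbb C^n$ be a nonempty bounded toric set, and let $\phi^t$ be a smooth path of symplectomorphisms of $\mathbb C^n$ with $\phi^0=\mathrm{Id}$. Then $t\mapsto M(\phi^t(K))$ is differentiable at $t=0$, and*

$$
\frac{d}{dt}\Big|_{t=0}M(\phi^t(K))=0 .
$$

**Previous work.** For convex $K$ this is the main theorem of Ahn and Kerman [1, Theorem 1.3]. To my knowledge theirs is the only earlier proof. Their 2026 sequel [2] quotes the theorem from [1].

They first assume that $K$ is smooth and strictly convex, and write $\partial\phi^t(K)$ as a radial graph in Hopf coordinates. They then differentiate its inverse Gauss map in $t$. A computation organized in ten lemmas shows that the resulting integrand is a combination of angular derivatives, so its integral is zero. To reach general convex bodies, they use an approximation theorem of Weil and a uniform bound on second derivatives in $t$.

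**What is new.** We keep their idea of integrating over the angles first, and replace the rest by two observations.

1. To first order, the motion of a maximizer does not affect the maximum. So the Gauss map need not be differentiated, $K$ need not be smooth or convex, and there is nothing to approximate.
2. On each coordinate circle of directions, each term of the first variation integrates to a planar flux, which vanishes by Green's theorem.

The first observation is the classical envelope argument, usually credited to Danskin [3]. We prove the case we need. For linear deformations, the resulting formula (1) is familiar from the theory of minimal mean width positions [4]. The only tools we use without proof are Fubini's theorem, dominated convergence, Green's theorem in a disc, and the fact that a convex function of one variable is differentiable off a countable set.

Section 2 is the whole proof of Theorem 1. Section 3, which is not needed for it, proves [1, Conjecture 1.6] and answers [1, Question 1.13].

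## 2. Proof of Theorem 1

Passing to the closure of $K$ does not change $M(\phi^t(K))$, so assume that $K$ is compact. Let $X=\partial_t\phi^t|_{t=0}$.

Call a unit vector $u$ *regular* if $\langle\cdot,u\rangle$ attains its maximum on $K$ at only one point, and denote that point by $p(u)$. It is classical that almost every $u$ is regular, for the following reason. The function $h_K$ is convex on every line, so by Fubini its partial derivatives exist almost everywhere. By homogeneity they exist at $\sigma$-almost every unit vector $u$. If $p$ is any maximizer for such a $u$, then the nonnegative function $h_K-\langle p,\cdot\rangle$ vanishes at $u$, which forces $p=\nabla h_K(u)$. This also shows that $u\mapsto p(u)$ is measurable.

### Step 1. The first variation

We show that, for any nonempty compact $K$,

$$
\frac{d}{dt}\Big|_{t=0}M(\phi^t(K))=2\int_{S^{2n-1}}\langle X(p(u)),u\rangle\,d\sigma(u). \tag{1}
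$$

Write $\phi^t(z)=z+tY_t(z)$. Then $Y_t\to X$ uniformly on $K$ as $t\to0$, so $|Y_t|\le C$ on $K$ for small $t\neq0$. Fix a regular $u$, put $p=p(u)$, and let $q_t\in K$ maximize $\langle\phi^t(\cdot),u\rangle$. Using each of $p$ and $q_t$ as a competitor for the other gives

$$
t\langle Y_t(p),u\rangle\ \le\ h_{\phi^t(K)}(u)-h_K(u)\ \le\ t\langle Y_t(q_t),u\rangle. \tag{2}
$$

The choice of $q_t$ also gives $\langle q_t,u\rangle\ge\langle p,u\rangle-2C|t|$. Hence every limit point of $q_t$ as $t\to 0$ maximizes $\langle\cdot,u\rangle$ on $K$, and so $q_t\to p$.

By (2), for either sign of $t$, the quotient $(h_{\phi^t(K)}(u)-h_K(u))/t$ lies between two numbers that are bounded by $C$ and tend to $\langle X(p),u\rangle$. Dominated convergence proves (1), including the existence of the derivative.

### Step 2. The first variation is an average of fluxes

Write $X=(X_1,\dots,X_n)$ with $X_j=\xi_j+i\eta_j$. Differentiating $(\phi^t)^*\omega=\omega$ at $t=0$ gives $\sum_k(d\xi_k\wedge dy_k+dx_k\wedge d\eta_k)=0$. The coefficient of $dx_j\wedge dy_j$ in this identity is

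$$
\frac{\partial\xi_j}{\partial x_j}+\frac{\partial\eta_j}{\partial y_j}=0. \tag{3}
$$

Thus $X_j$, as a function of $z_j$ alone, is a divergence-free planar vector field.

The integrand in (1) is $\sum_j f_j(u)$, where $f_j(u)=\langle X_j(p(u)),u_j\rangle$. Fix $j$, and let $R_\theta$ multiply the $j$th coordinate by $e^{i\theta}$. This isometry preserves $K$, so it preserves regularity and $p(R_\theta u)=R_\theta p(u)$. It also preserves $\sigma$. By Fubini, it therefore suffices to show that $\int_0^{2\pi}f_j(R_\theta u)\,d\theta=0$ for every regular $u$.

Choose the starting point $u$ on this circle so that $u_j$ is real and nonnegative. Write $p(u)=(p_1,\dots,p_n)$ and $r=|p_j|$. Replacing $p_j$ by $r$ gives a point of $K$ whose inner product with $u$ is at least as large, so $p_j=r$ by uniqueness. By (3), the planar vector field

$$
V(w)=X_j(p_1,\dots,p_{j-1},\,rw,\,p_{j+1},\dots,p_n),\qquad w\in\mathbb C,
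$$

is divergence-free. (It is constant if $r=0$.) Green's theorem now gives

$$
\int_0^{2\pi}f_j(R_\theta u)\,d\theta
=u_j\int_0^{2\pi}\langle V(e^{i\theta}),e^{i\theta}\rangle\,d\theta
=u_j\iint_{|w|\le1}\operatorname{div}V=0. \qquad\blacksquare
$$

## 3. Two complements

### 3.1. Linear symplectic maps

The second theorem of Ahn and Kerman [1, Theorem 1.4] says that, for a toric convex body $K$, the identity is a local minimum of $P\mapsto M(PK)$ on $\mathrm{Sp}(2n)$. The minimum is isolated, modulo $\mathrm U(n)$, when $K$ is strictly convex with $C^2$ boundary. They conjecture that the minimum is global [1, Conjecture 1.6], and note that this is open even for ellipsoids and polydisks in $\mathbb R^4$. The next result contains both their theorem and their conjecture.

**Theorem 2.** *Let $K\subset\mathbb C^n$ be compact and convex with nonempty interior, and suppose that $iK=K$. Then $M(PK)\ge M(K)$ for every $P\in\mathrm{Sp}(2n)$, with equality if and only if $P\in\mathrm U(n)$.*

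The proof combines two standard devices: splitting a symplectic matrix into its complex-linear and antilinear parts, and comparing Gaussian vectors by adding an independent one, as in Anderson [5].

*Proof.* Let $J$ be the real matrix of multiplication by $i$. Since $K=JK=-K$, the function $\|v\|:=h_K(v)$ is a $J$-invariant norm. Let $g,g'$ be independent standard Gaussian vectors in $\mathbb R^{2n}$, and put $T=P^\top$. Integration in polar coordinates gives $M(PK)=c\,\mathbb E\|Tg\|$, where $c>0$ depends only on $n$.

Set $A=\frac12(T-JTJ)$ and $B=\frac12(T+JTJ)$. Since $P$ is symplectic, $TJT^\top=J$, and hence

$$
AA^\top-BB^\top=-\tfrac12\left(TJT^\top J+JTJT^\top\right)=I .
$$

So the centered Gaussian vectors $Ag$, $g+Bg'$ and $g-Bg'$ have the same covariance, and therefore the same law. Also $\mathbb E\|JTJg\|=\mathbb E\|Tg\|$, because $J$ preserves both the norm and the law of $g$. The triangle inequality now gives

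$$
\mathbb E\|Tg\|\ \ge\ \mathbb E\|Ag\|
=\mathbb E\,\frac{\|g+Bg'\|+\|g-Bg'\|}{2}
\ \ge\ \mathbb E\max\{\|g\|,\|Bg'\|\}\ \ge\ \mathbb E\|g\| .
$$

This proves $M(PK)\ge M(K)$.

If $B\ne0$, then $\|Bg'\|>\|g\|$ with positive probability, so the last inequality is strict. If $B=0$, then $T=A$ and $TT^\top=I$, so $P\in\mathrm{Sp}(2n)\cap\mathrm O(2n)=\mathrm U(n)$. Conversely, unitary maps preserve $M$. $\blacksquare$

### 3.2. The Lagrangian bidisk

The Lagrangian bidisk is

$$
L=\{(x,y)\in\mathbb R^2\times\mathbb R^2:\ |x|\le1,\ |y|\le1\}.
$$

It satisfies $iL=L$, so by Theorem 2 no linear symplectic map decreases its mean width. Ahn and Kerman ask whether some smooth path of symplectomorphisms starting at the identity changes its mean width to first order [1, Question 1.13]. Formula (1) shows that the answer is yes.

Let $\phi^t$ be the flow of a smooth compactly supported Hamiltonian $H$ that equals $\frac12\langle x,y\rangle(|y|^2-1)$ near $L$. At points of $L$ with $|y|=1$, its vector field is

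$$
X=(\partial_yH,-\partial_xH)=(\langle x,y\rangle\,y,\ 0).
$$

For a unit vector $u=(a,b)$ with $a,b\neq0$, we have $p(u)=(a/|a|,\,b/|b|)$. Hence (1) gives

$$
\frac{d}{dt}\Big|_{t=0}M(\phi^t(L))=2\int_{S^3}\frac{\langle a,b\rangle^2}{|a|\,|b|^2}\,d\sigma>0 .
$$

In particular, the toric hypothesis in Theorem 1 cannot be weakened to $iK=K$.
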